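\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\di}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Symmetry of Transonic Shocks in Nozzles]
{A Short Proof of the Symmetry of Transonic Shocks in Divergent
Nozzles for Steady Potential Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider steady potential flow in a conical nozzle of arbitrary
cross-section, with spherically symmetric supersonic inflow and a
constant subsonic speed at the exit. We give a short, self-contained
proof that every transonic shock solution is spherically symmetric.
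This is the global uniqueness theorem of Liu and Yuan, with a
necessary correction: solutions exist for only one exit speed, and
that speed does not determine the radius of the shock. The proof
rests on the divergence theorem and the monotonicity of the subsonic
mass flux. It needs no strong maximum principle, no Hopf lemma and no
reflection at the edges of the nozzle.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

The purpose of this note is to find, by an elementary argument, all
transonic shocks in a straight divergent nozzle for steady potential
flow with spherically symmetric data. The problem and the class of
solutions are those of Liu and Yuan \cite{LY}. Their main theorem
says that, for each exit speed in an open interval, there is exactly
one solution, and that it is spherically symmetric. We prove the
symmetry under the same hypotheses, for every subsonic exit speed.
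The interval and the words ``exactly one'' are incorrect as printed,
so we replace them by the exact list of solutions; see Theorem
\ref{thm} and Remark \ref{rem:LY}.

We work in Cartesian coordinates $x\in\mathbf{R}^3$ and write $r=|x|$,
$e=x/r$. Fix $0<r^0<r^1$ and a $C^2$ domain (open and connected)
$\Sigma\subset\mathbf{S}^2$. The nozzle, its wall, and its entry
($i=0$) and exit ($i=1$) are
\begin{gather*}
\Omega=\{r^0<r<r^1,\ e\in\Sigma\},\qquad
\Gamma=\{r^0<r<r^1,\ e\in\p\Sigma\},\\
\Sigma^i=\{r=r^i,\ e\in\bar\Sigma\}.
\end{gather*}
The outer unit normal $N$ of the wall is orthogonal to $e$.

Let $\gamma>1$ be the adiabatic exponent, $b_0$ the Bernoulli
constant, and $\hat v=\sqrt{2b_0+2/(\gamma-1)}$ the limit speed.
Bernoulli's law makes the sound speed and the density decreasing
functions of the flow speed $v\in[0,\hat v]$:
\[
c(v)^2=\rho(v)^{\gamma-1}=\frac{\gamma-1}{2}(\hat v^2-v^2).
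\]
The flow is subsonic ($v<c$) if $v<c_*$ and supersonic ($v>c$) if
$v>c_*$, where $c_*=\hat v\sqrt{(\gamma-1)/(\gamma+1)}$. For a
velocity $q\in\mathbf{R}^3$ with $|q|<\hat v$, the mass flux and its
derivative are
\begin{equation}\label{DF}
F(q)=\rho(|q|)\,q,\qquad
DF(q)=\rho(|q|)\Big(\Id-\frac{q\otimes q}{c(|q|)^2}\Big).
\end{equation}
Thus $DF(q)$ is positive definite for $|q|<c_*$. Integrating it along
a segment gives
\begin{equation}\label{mono}
\big(F(p)-F(q)\big)\cdot(p-q)>0
\qquad\text{if } |p|,|q|\le c_*\text{ and }p\ne q.
\end{equation}
As in \cite{LY}, the velocity potential $\varphi$ is assumed to have
no backflow at the two ends:

\medskip
\noindent$(H)$\qquad\qquad\qquad $\p_r\varphi\ge0$\quad on
$\Sigma^0\cup\Sigma^1$.
\medskip

The problem of locating a shock in a nozzle from the exit pressure
goes back to Courant and Friedrichs \cite[\S147]{CF}. For symmetric
solutions of the full Euler system in a divergent nozzle, the exit
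pressure does fix the shock \cite{Yu}. For potential flow it does not.
This follows from a computation of Chen and Feldman
\cite[pp.~488--489]{ChF}, as Bae and Feldman point out in
\cite[\S2.2]{BF}.

The closest earlier results on solutions that are not assumed to be
symmetric, or nearly so, are \cite{LY} and the following two. Chen
and Yuan \cite{CY} showed that in a straight duct only one exit speed
is possible and the shock is flat. Han, Long and Yuan \cite{HLY}
proved the analogous result on two-dimensional surfaces of
revolution, where there is no wall. Our statement has the same form
as these two. All three papers subtract a symmetric solution, write a
non-divergence equation for the difference, and apply the strong
maximum principle and Hopf's lemma in two separate cases. When there
is a wall, they also show that the shock meets it orthogonally and
reflect the solution near the edges.

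We now state the problem. Given $u^0\in(c_*,\hat v)$ and
$v_1\in(0,c_*)$, it reads
\begin{align}
\di F(\nabla\varphi)&=0 &&\text{in }\Omega,\label{eq}\\
\varphi=u^0r^0,\quad \p_r\varphi&=u^0 &&\text{on }\Sigma^0,
\label{entry}\\
|\nabla\varphi|&=v_1 &&\text{on }\Sigma^1,\label{exit}\\
\nabla\varphi\cdot N&=0 &&\text{on }\Gamma.\label{slip}
\end{align}
By Bernoulli's law, \eqref{exit} prescribes a constant exit pressure.

\begin{definition}\label{def}
Let $f\in C^1(\bar\Sigma)$ with $r^0<f<r^1$, and put
\[
S=\bar\Omega\cap\{r=f(e)\},\quad
\Omega^-=\Omega\cap\{r<f(e)\},\quad
\Omega^+=\Omega\cap\{r>f(e)\}.
\]
Let $\nu$ be the unit normal of $S$ with $\nu\cdot e>0$. A function
$\varphi\in C^{0,1}(\bar\Omega)$ with restrictions
$\varphi^\pm\in C^2(\overline{\Omega^\pm})$ is a \emph{transonic shock
solution} with \emph{shock-front} $S$ if it is supersonic in
$\Omega^-$ and subsonic in $\Omega^+$, solves \eqref{eq} in both
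regions, satisfies \eqref{entry}--\eqref{slip} pointwise, and obeys
the Rankine--Hugoniot and entropy conditions
\begin{equation}\label{rh}
F(\nabla\varphi^+)\cdot\nu=F(\nabla\varphi^-)\cdot\nu,\qquad
|\nabla\varphi^+|<|\nabla\varphi^-|\qquad\text{on }S.
\end{equation}
\end{definition}

The bounds $r^0<f<r^1$ are implicit in \cite{LY}: since
$v_1<c_*<u^0$, the pointwise conditions \eqref{entry} and \eqref{exit}
keep $\overline{\Omega^+}$ away from $\Sigma^0$ and
$\overline{\Omega^-}$ away from $\Sigma^1$. The sets $\Omega^\pm$ are
connected Lipschitz domains, so the divergence theorem holds on them
for Lipschitz vector fields.

The symmetric solutions are those of \cite{ChF}, and we recall their
construction. The function $j(v)=\rho(v)v$ vanishes at $0$ and
$\hat v$, and $j'=\rho\,(1-v^2/c^2)$ is positive on $(0,c_*)$ and
negative on $(c_*,\hat v)$. Put $a_0=(r^0)^2j(u^0)$. For $r\ge r^0$
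the equation $j(v)=a_0/r^2$ has exactly two roots
$v^+(r)<c_*<v^-(r)$. They are smooth in $r$, and $v^-(r^0)=u^0$. Set
\[
\Phi^\pm(r)=u^0r^0+\int_{r^0}^rv^\pm(t)\,dt,\qquad
h=\Phi^--\Phi^+,\qquad \bar v=v^+(r^1).
\]
Then $h$ is strictly increasing, and the two radial flows have
\emph{the same mass flux at every point}:
\begin{equation}\label{same}
F(\nabla\Phi^-)=F(\nabla\Phi^+)=a_0\,e/r^2.
\end{equation}

\begin{lemma}\label{l1}
For every $s\in(r^0,r^1)$, the function
\[
\varphi_s=\begin{cases}
\Phi^-(r), & r^0\le r\le s,\\
\Phi^+(r)+h(s), & s\le r\le r^1,
\end{cases}
\]
is a transonic shock solution with $v_1=\bar v$, and it satisfies
$(H)$.
\end{lemma}

\begin{proof}
The two pieces agree at $r=s$. The field \eqref{same} is divergence
free and tangent to $\Gamma$, which gives \eqref{eq}, \eqref{slip} and
the equality in \eqref{rh}. The other conditions follow from
$0<v^+<c_*<v^-$, $v^-(r^0)=u^0$ and $v^+(r^1)=\bar v$.
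\end{proof}

Next we identify the flow ahead of the shock. In \cite{CY,HLY,LY} this
step is left to the standard energy method for hyperbolic equations
(cf.\ \cite[\S7.2]{Ev}). We write it out, because one has to check
that energy cannot enter $\Omega^-$ through the unknown surface $S$.

\begin{lemma}\label{l2}
Every transonic shock solution satisfies $\varphi^-=\Phi^-$ on
$\overline{\Omega^-}$.
\end{lemma}

\begin{proof}
On $\overline{\Omega^-}$ put $u=\nabla\varphi^-$, $c=c(|u|)$ and
$z=u-\nabla\Phi^-$. By \eqref{entry}, it suffices to show that
$z\equiv0$. Suppose not, and let $T$ be the infimum of $r$ on
$\{z\ne0\}$. By \eqref{entry} and continuity along rays, $z=0$
wherever $r\le T$. There $u=v^-e$, so $u\cdot e>c>0$.

We also have $u\cdot\nu>c$ at any point of $S$ with $r\le T$. Indeed,
since $\varphi$ is continuous, we can write
$\nabla\varphi^\pm=\tau+t^\pm\nu$ with the same $\tau\perp\nu$. Here
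$t^-=v^-e\cdot\nu>0$. By \eqref{rh}, $|t^+|<t^-$, and
$t\mapsto F(\tau+t\nu)\cdot\nu$ takes equal values at $t^+$ and $t^-$.
Rolle's theorem and \eqref{DF} give $t\in(t^+,t^-)$ with
$|t|=c(|\tau+t\nu|)$. Hence $t^->|t|\ge c(|u|)$, as claimed. By
compactness there is $\delta>0$ such that, wherever $r\le T+\delta$,
\begin{equation}\label{space}
c\ge\delta,\quad u\cdot e-c\ge\delta\quad\text{on }
\overline{\Omega^-},\qquad u\cdot\nu\ge c\quad\text{on }S.
\end{equation}

In this region define the energy and its flux by
\[
E=(u\cdot z)^2+c^2|z|^2,\qquad Q=Eu-2c^2(u\cdot z)z.
\]
Since $2c|u\cdot z||z|\le E$, we have $Q\cdot n\ge(u\cdot n-c)E$ for
every unit vector $n$. So \eqref{space} gives
$Q\cdot e\ge\delta^3|z|^2$, and $Q\cdot\nu\ge0$ on $S$. Also $Q=0$ on
$\Sigma^0$ and $Q\cdot N=0$ on $\Gamma$.

Let $A(q)=q\otimes q-c(|q|)^2\Id$. By \eqref{DF}, both $\varphi^-$ and
$\Phi^-$ solve $A(\nabla\psi):D^2\psi=0$. Therefore
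\[
A(u):Dz=\big(A(\nabla\Phi^-)-A(u)\big):D^2\Phi^-=O(|z|).
\]
As $Dz$ is symmetric and $Du$ is bounded,
\[
\di Q=2(u\cdot z)\,A(u):Dz+O(|z|^2)\le C|z|^2.
\]
Take $\eta=\max(T+\varepsilon-r,0)$, where $0<\varepsilon\le\delta$
and $C\varepsilon<\delta^3$. Then
\[
0\le\int_S\eta\,Q\cdot\nu=\int_{\Omega^-}\di(\eta Q)
\le(C\varepsilon-\delta^3)
\int_{\Omega^-\cap\{T<r<T+\varepsilon\}}|z|^2.
\]
Thus $z=0$ for $r<T+\varepsilon$, contrary to the choice of $T$.
\end{proof}

The main result is that Lemma \ref{l1} lists all solutions.

\begin{theorem}\label{thm}
Let $u^0\in(c_*,\hat v)$ and $v_1\in(0,c_*)$. Problem
\eqref{eq}--\eqref{slip} has a transonic shock solution satisfying
$(H)$ if and only if $v_1=\bar v$. In that case these solutions are
exactly the functions $\varphi_s$, $r^0<s<r^1$. In particular, the
shock-front and the flow on both sides of it are spherically
symmetric, and each point of $\Omega$ lies on the shock-front of
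exactly one solution.
\end{theorem}

\begin{remark}\label{rem:LY}
Theorem 1.1 of \cite{LY} is stated for $v_1$ in an open interval $I$
on which, according to Lemma 1.1 there, the symmetric solution exists
and is unique. For any $v_1$ with this property, Theorem \ref{thm}
would give their conclusion at once. However, no $v_1$ has it. Part
(2)(iv) of that lemma, carried over from the Euler system, asserts
that the downstream speed increases strictly with the shock radius.
In fact all the $\varphi_s$ have the same downstream speed $v^+(r)$.
So the printed theorem is false for any nonempty $I$, and what holds
is uniqueness up to the radius of the shock. One further number fixes
the radius. For instance, if $v_1=\bar v$, then each value in
$(\Phi^+(r^1),\Phi^-(r^1))$ is taken at a given point of the exit by
exactly one solution, because $\varphi_s(r^1)=\Phi^+(r^1)+h(s)$.
\end{remark}

The proof in Section 2 comes from one observation. By Lemma \ref{l2}
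and \eqref{same}, the Rankine--Hugoniot condition says that
$\varphi^+$ and $\Phi^+$ have the same normal mass flux on $S$,
\emph{whatever the shape of $S$}. If the equation is kept in
divergence form, the free boundary therefore acts as part of the wall
and drops out of every integration by parts. Two test functions then
finish the argument, with no division into cases.

The remaining ingredients are known. The comparison with a symmetric
flow and the use of $(H)$ at an extremum on the exit come from
\cite{CY,LY}. Deducing uniqueness of subsonic flows from \eqref{mono}
is classical; see \cite[\S4]{DXY} and \cite{BDX} for recent uses.
Testing with a truncation is the usual proof of the weak maximum
principle \cite[\S8.1]{GT}.

\section{Proof of main result}

Let $\varphi$ be a transonic shock solution satisfying $(H)$. In view
of Lemma \ref{l1}, we must show that $v_1=\bar v$ and
$\varphi=\varphi_s$ for some $s$. On $\overline{\Omega^+}$ set
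\[
w=\varphi^+-\Phi^+-m,\qquad Z=F(\nabla\varphi^+)-F(\nabla\Phi^+),
\]
where the constant $m$ is chosen so that $\min_{\Sigma^1}w=0$. Both
flows are subsonic, so \eqref{mono} gives
\begin{equation}\label{pos}
Z\cdot\nabla w>0\qquad\text{wherever }\nabla w\ne0.
\end{equation}
We have $\di Z=0$ in $\Omega^+$ and $Z\cdot N=0$ on the wall. On $S$,
by \eqref{rh}, Lemma \ref{l2} and \eqref{same},
\[
Z\cdot\nu=\big(F(\nabla\Phi^-)-F(\nabla\Phi^+)\big)\cdot\nu=0.
\]
Hence, for every Lipschitz function $\zeta$ on $\overline{\Omega^+}$,
\begin{equation}\label{id}
\int_{\Omega^+}Z\cdot\nabla\zeta=\int_{\Sigma^1}\zeta\,Z\cdot e.
\end{equation}

\medskip
\textsc{Step 1.} \emph{We have $w\ge0$ on $\overline{\Omega^+}$.}
Take $\zeta=\min(w,0)$. It vanishes on $\Sigma^1$, so \eqref{id}
becomes $\int_{\{w<0\}}Z\cdot\nabla w=0$. By \eqref{pos},
$\nabla\zeta=0$ almost everywhere. As $\Omega^+$ is connected, $\zeta$
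is constant, hence zero.

\medskip
\textsc{Step 2.} \emph{We have $Z\cdot e\le0$ on $\Sigma^1$.}
Choose $P\in\Sigma^1$ with $w(P)=0$. Since $P$ is a minimum point, the
derivatives of $w$ tangent to the sphere $\{r=r^1\}$ vanish at $P$.
This is true also if $P$ lies on the rim of $\Sigma^1$: the derivative
along the rim vanishes by minimality, and the derivative along $N$
vanishes by \eqref{slip} and continuity. So $\nabla\varphi^+(P)$ is
radial, and \eqref{exit} and $(H)$ give $\p_r\varphi^+(P)=v_1$.

By Step 1, $w\ge0$ on the radial segment from $S$ to $P$. Thus
$v_1-\bar v=\p_rw(P)\le0$. Since $j$ increases on $[0,c_*]$, at every
point of $\Sigma^1$ we get
\[
Z\cdot e=\rho(v_1)\,\p_r\varphi^+-j(\bar v)\le j(v_1)-j(\bar v)\le0.
\]

\medskip
\textsc{Step 3.} \emph{Conclusion.}
Take $\zeta=w$ in \eqref{id}. By Steps 1 and 2,
\[
\int_{\Omega^+}Z\cdot\nabla w=\int_{\Sigma^1}w\,Z\cdot e\le0.
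\]
By \eqref{pos}, $w$ is constant, hence zero. Thus
$\varphi^+=\Phi^++m$, and in particular $v_1=\bar v$. Finally, by
Lemma \ref{l2}, the continuity of $\varphi$ across $S$ reads $h(f)=m$
on $\bar\Sigma$. As $h$ is strictly increasing, $f$ is a constant $s$,
and $\varphi=\varphi_s$. Theorem \ref{thm} is proved. \qed

\begin{remark}
The second derivatives of $\varphi^+$ enter only through $\di Z=0$.
Identity \eqref{id} holds for every divergence-free field that is
continuous on $\overline{\Omega^+}$ and has zero normal component on
$S$ and on the wall. So the theorem remains true if $\varphi^+$ is
only in $C^1(\overline{\Omega^+})\cap C^2(\Omega^+)$.
\end{remark}

\begin{remark}
The argument covers the variants mentioned in \cite{LY}. For the full
shell, $\Gamma$ is empty. In dimension $n\ge2$, replace $r^2$ by
$r^{n-1}$ in the radial mass flux. For an isothermal gas, take
$\rho=\exp(b_0-v^2/2)$, $c=c_*=1$ and $\hat v=\infty$.
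\end{remark}

\begin{remark}
It is noted in \cite{CY,LY} that the flow need not be assumed subsonic
throughout $\Omega^+$. Our argument gives this extension too. Without
that assumption, the flow is still subsonic at each point where $w$
attains its maximum $M_1$ or its minimum $M_0$. On $\Sigma^1$ this is
\eqref{exit}. Off $S\cup\Sigma^1$ we have $\nabla w=0$ at such a
point, using \eqref{slip} on the wall. On $S$ we have $w=h(f)-m$, so
$f$ has an extremum there and $\nu=e$. (On the rim of $S$, use also
that $\nu$ is parallel to $\nabla\varphi^--\nabla\varphi^+$, hence
orthogonal to $N$.) Then \eqref{rh} gives $\nabla\varphi^+=v^+e$.

Therefore \eqref{pos} holds on $\{w<M_0+\varepsilon\}$ and on
$\{w>M_1-\varepsilon\}$ for small $\varepsilon>0$. Step 1 with
$\zeta=\min(w-M_0-\varepsilon,0)$ excludes $M_0<0$. Step 2 is
unchanged. Step 3 with $\zeta=\max(w-M_1+\varepsilon,0)$ shows that
$\zeta\equiv\varepsilon$, so $w$ is constant.
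\end{remark}

\end{document}
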